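\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ind}{{\bf 1}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\Beta}{Beta}
\DeclareMathOperator{\im}{Im}

\title{A discrete holomorphic observable for Watts' crossing formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}

\begin{document}
\maketitle
\begin{abstract}
Watts' formula gives the limiting probability that a blue cluster of
critical site percolation on the triangular lattice touches all four
sides of a conformal quadrilateral. The known proofs, due to Dub\'edat
and to Schramm, go through $\SLE(6)$. We give a short proof that works
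directly on the lattice. A signed count of interfaces defines a
discrete holomorphic function. On one boundary arc, this function is
the difference between the single and double crossing probabilities,
while the boundary values of its imaginary part involve single
crossings only. Watts' formula then follows from Cardy's formula by
harmonic conjugation.
\end{abstract}

In the scaling limit of critical percolation, the probability that a
quadrilateral is crossed in a given direction is described by Cardy's
formula (\cite{Ca}), which Smirnov proved for the triangular lattice
(\cite{Sm}). Watts (\cite{Wa}) predicted the probability that it is
crossed in both directions by the same colour. His formula is Cardy's
formula minus a correction term.

Dub\'edat (\cite{Du}) proved this prediction by means of a path
decomposition for $\SLE(6,2,2)$. Schramm found a simpler argument,
written up by Sheffield and Wilson (\cite{SW}). It conditions
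$\SLE(6)$ on three of its boundary hitting points, solves the resulting
differential equation, and compares the third derivatives of two
hypergeometric expressions. To reach a statement about percolation,
both proofs also need the convergence of the exploration path to
$\SLE(6)$ (\cite{CN}), and an estimate showing that boundary visits
pass to the limit.

The proof given here has none of these steps. Its probabilistic inputs
are Cardy's formula and the RSW and BK inequalities. The idea is that
{\em Watts' correction term is a harmonic conjugate of Cardy's
function}, and that this can be seen on the lattice. We define a
function $F$ on the mid-edges of a discrete domain with three marked
boundary arcs. On the first arc, $F$ is exactly the correction term. On
the second, $\im F$ is exactly $\sqrt3$ times a crossing probability.
On the third, $F$ is real. An inspection of a small table shows that
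$F$ is discrete holomorphic. Its limit is therefore determined by a
Dirichlet problem whose data are given by Cardy's formula.

The method is Smirnov's, in the form given to it by Khristoforov and
Smirnov (\cite{KS}; see also \cite{KSS}). From \cite{KS} we take the
loop configurations with a disorder, their grouping in triples around a
vertex, and the scheme for passing to the limit. The closest observable
is that of Hongler and Smirnov (\cite{HS}), a signed count of cluster
boundaries between two arcs that converges to a logarithm. We borrow
from them the use of such a count, its control by the BK inequality,
and the identification of the limit through its imaginary part. Watts'
formula is not obtained in \cite{HS}; it is an input there, in the
computation of the mean number of crossing clusters. Maier (\cite{Ma})
had suggested, from the form the formula takes in an equilateral
triangle, that the triangular lattice should be the best setting for a
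proof. The observable used below appears to be new.

The first section sets up the model and states the results we quote. In
the second, we define the observable, compute its boundary values and
prove that it is discrete holomorphic. The third section shows that it
has subsequential limits. The last section identifies the limit, which
gives Watts' formula (Proposition \ref{watts}).

\section{Introduction and notations}

\subsection{Critical percolation and Cardy's formula}

Consider the honeycomb lattice with edge length $\delta$. Its hexagons
are coloured blue or yellow, independently and with probability $1/2$.
A {\em lattice domain} $\Omega$ is a finite union of closed hexagons
bounded by a simple closed curve. Marked points on $\partial\Omega$ are
always midpoints of boundary edges, listed counterclockwise, and $(xy)$
is the counterclockwise arc from $x$ to $y$.

In a quadrilateral $(\Omega,a,b,c,d)$, let $C_h$ be the event that a
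path of blue hexagons of $\Omega$ joins $(ab)$ to $(cd)$, and $C_v$ the
event that such a path joins $(bc)$ to $(da)$. Write $C_h^*,C_v^*$ for
the same events in yellow. By self-duality, $C_h^*$ is the complement
of $C_v$, and $C_v^*$ is the complement of $C_h$. The {\em double
crossing} event $C_h\cap C_v$ says that one blue cluster touches all
four arcs.

Let $(D,a,b,c,d)$ be a Jordan domain with four marked boundary points.
Let $\varphi$ be the conformal map from $D$ onto the upper half-plane
$\H$ that sends $a,c,d$ to $0,1,\infty$. The cross-ratio of the
quadrilateral is $\lambda=\varphi(b)\in(0,1)$. We say that
$(\Omega_\delta,a_\delta,b_\delta,c_\delta,d_\delta)$ {\em
approximates} $(D,a,b,c,d)$ if, as $\delta\to0$, the marked points
converge and suitable parametrizations of $\partial\Omega_\delta$
converge uniformly to a parametrization of $\partial D$. In that case
the arcs converge, and every compact subset of $D$ eventually lies in
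$\Omega_\delta$. Moreover, two nearby points of $\partial\Omega_\delta$
bound an arc of small diameter, uniformly for small $\delta$.

Set $B_1=B(1/3,1/3)$ and $B_2=B(2/3,2/3)$, where $B$ is Euler's beta
function. We quote two results.

\medskip\noindent{\bf Cardy's formula} (\cite{Sm}; \cite{KS}, Theorem 1).
{\em Along any approximation of $(D,a,b,c,d)$,}
\begin{equation}\label{cardy}
\P(C_h)\longrightarrow\Pi(\lambda)=\frac1{B_1}\int_0^\lambda\frac{ds}{(s(1-s))^{2/3}}.
\end{equation}
In \cite{KS} this is proved under Carath\'eodory convergence, which is
weaker than the convergence assumed here.

\medskip\noindent{\bf RSW and BK inequalities} (see \cite{BR}).
{\em There are constants $A,\alpha>0$ with the following property. Let
$\delta\le r<R$, and let $M$ be the maximal number of disjoint yellow
paths that meet both a given disc of radius $r$ and the complement of
the concentric disc of radius $R$. Then, for all $j\ge1$,}
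\begin{equation}\label{rsw}
\P(M\ge j)\le\theta^j,\qquad\text{\em where }\theta=A(r/R)^\alpha.
\end{equation}

\subsection{Interfaces and disorders}

An edge is {\em inner} if it separates two hexagons of $\Omega$, and a
vertex or mid-edge is {\em inner} if it lies in the interior of
$\Omega$. A boundary vertex belongs to at most one inner edge; if it
belongs to one, we call it a {\em port}.

Let $\W$ be the family of sets of inner half-edges that have even
degree at every inner vertex and every inner mid-edge. Nothing is
imposed at the ports. To a colouring of $\Omega$, associate the inner
edges that separate different colours. Since $\Omega$ is simply
connected, this is a two-to-one map onto $\W$, so percolation induces
the uniform law on $\W$. An element of $\W$ is a disjoint union of
loops and of {\em chords}, that is, simple paths from a port to a port.

The following lemma is a variant of the duality reduction that also
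opens the proofs in \cite{Du,SW}.

\begin{Lem}\label{dual}
In a quadrilateral $(\Omega,a,b,c,d)$, let $L_h$ be the event that a
chord joins $(ab)$ to $(cd)$, and $L_v$ the event that a chord joins
$(bc)$ to $(da)$. Then
$$\P(C_h)-\P(L_h)=\P(C_h\cap C_v)=\tfrac12\,\P(\text{neither $L_h$ nor $L_v$}).$$
\end{Lem}
\begin{proof}
A chord has a blue path on one side and a yellow path on the other, so
$L_h\subset C_h\cap C_h^*$. Conversely, suppose that a blue path and a
yellow path both join $(ab)$ to $(cd)$. Between them, the colour
changes an odd number of times along $(ab)$, so an odd number of chord
ends lie there. Chords cannot cross the two paths, so one of these
chords ends on $(cd)$.

Thus $L_h=C_h\cap C_h^*=C_h\setminus C_v$, which gives the first
equality. Likewise $L_v=C_v\setminus C_h$. The complement of
$L_h\cup L_v$ is therefore the disjoint union of $C_h\cap C_v$ and
$C_h^*\cap C_v^*$, and these two events have the same probability.
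\end{proof}

We now insert a disorder, as in \cite{KS}. If $p$ is an inner vertex or
an inner mid-edge, define $\W_p$ in the same way as $\W$, except that
the degree at $p$ must be odd. If $p$ is a boundary mid-edge, set
$\W_p=\W$. Let $\eta$ be a simple lattice path in $\Omega$ from $p$ to
$q$, possibly using boundary edges. Write $\xi\oplus\eta$ for the
symmetric difference of $\xi$ and the set of inner half-edges of
$\eta$. Then
\begin{equation}\label{xor}
\xi\longmapsto\xi\oplus\eta\quad\text{is a bijection from $\W_p$ onto $\W_q$.}
\end{equation}

If $z$ is an inner mid-edge, a configuration $\xi\in\W_z$ is a disjoint
union of loops, chords, and one simple path from $z$ to a port. We call
this path the {\em ray}, and its end $x(\xi)\in\partial\Omega$ the {\em
foot}. If $z$ is a boundary mid-edge, the ray is reduced to the point
$z$, and $x(\xi)=z$. We write $\E_z$ for the average over $\W_z$.

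\section{An observable for three boundary arcs}

Fix a lattice domain with three marked points $a,c,d$, called {\em
corners}, and set
$$I=(ac),\qquad J=(cd),\qquad K=(da).$$
The fourth point $b$ will move along $I$. Let $\omega=e^{i\pi/3}$, so
that $\omega^2=\omega-1$ and $2\omega=1+i\sqrt3$.

A chord is {\em long} if its ends lie on two different arcs among
$I,J,K$. It then splits $\Omega$ into two parts, one of which contains
exactly one corner. We say that the chord {\em cuts off} the points of
that part {\em at} that corner. Disjoint chords cannot cut off the same
point at different corners.

Let $z$ be a mid-edge other than a corner, and let $\xi\in\W_z$. The
{\em type} of $\xi$ is the corner at which its foot is cut off, or $0$
if the foot is not cut off. Define
$$n(\xi)=\sum_{\text{chords $\gamma$ of $\xi$ from $J$ to $K$}}
\begin{cases}-1&\text{if $\gamma$ cuts off the foot,}\\ +1&\text{otherwise,}\end{cases}$$
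and
$$g(\xi)=\begin{cases}
\omega\,\ind_{x(\xi)\in J}&\text{if $\xi$ has type $0$,}\\
0&\text{if $\xi$ has type $a$,}\\
1&\text{if $\xi$ has type $c$,}\\
1+i\sqrt3\,\ind_{x(\xi)\in J}&\text{if $\xi$ has type $d$.}
\end{cases}$$
Let $N$ be the number of chords from $J$ to $K$ in ordinary
percolation. The observable is
$$F(z)=\E_z(f)-\E(N),\qquad\text{where } f=n+g.$$
Note that $0\le\im F\le\sqrt3$.

\begin{Prop}\label{bv}
Let $z$ be a boundary mid-edge other than a corner.\\
(i) If $z\in I$, then $F(z)=\P(C_h)-\P(C_h\cap C_v)$, where the events
refer to $(\Omega,a,z,c,d)$.\\
(ii) If $z\in J$, then $\im F(z)=\sqrt3\,\P(C_h)$, where the event
refers to $(\Omega,c,z,d,a)$.\\
(iii) If $z\in K$, then $F(z)$ is real.
\end{Prop}
\begin{proof}
In all three cases $\xi$ is an ordinary percolation configuration, and
its foot is $z$.

(i) No chord from $J$ to $K$ cuts off $z$, so $n=N$. Moreover $g$ is
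the indicator of type $c$, which is the event $L_h$ that a chord joins
$(az)$ to $(cd)$. Apply Lemma \ref{dual}.

(ii) For this quadrilateral, type $d$ is the event $L_h$, type $c$ is
the event $L_v$, and type $a$ is impossible. By Lemma \ref{dual},
$$\im F(z)=\sqrt3\,\P(L_h)+\tfrac{\sqrt3}2\,\P(\text{neither $L_h$ nor $L_v$})=\sqrt3\,\P(C_h).$$

(iii) The foot is not on $J$, so $f$ is real.
\end{proof}

The values of $g$ were chosen so that (i) and the next proposition hold
together.

\begin{Prop}\label{holo}
Let $z_1,z_2,z_3$ be the mid-edges around an inner vertex $v$, in
counterclockwise order. Then
$$F(z_3)-F(z_1)=\omega\,\bigl(F(z_2)-F(z_1)\bigr).$$
\end{Prop}
\begin{proof}
For $\zeta\in\W_v$, let $\xi_k=\zeta\oplus[v,z_k]$. By (\ref{xor}), if
$\zeta$ is uniform on $\W_v$, then $\xi_k$ is uniform on $\W_{z_k}$. So
it is enough to show, for each $\zeta$, that the numbers $f(\xi_k)$
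satisfy
\begin{equation}\label{tri}
u_3-u_1=\omega(u_2-u_1).
\end{equation}
This relation says that $u_1,u_2,u_3$ form a counterclockwise
equilateral triangle, possibly reduced to a point. It is unchanged by
translations and by cyclic relabelling.

The degree of $v$ in $\zeta$ is $1$ or $3$. Hence the component of $v$
is a path from $v$ to a port, or such a path together with a loop
through $v$, or a tripod joining $v$ to three ports. In the first two
cases the $\xi_k$ have the same chords and the same foot, so the
$f(\xi_k)$ are equal.

Consider a tripod, and let $x_k$ be the end of the leg through $z_k$.
The ports $x_1,x_2,x_3$ are in counterclockwise order. The foot of
$\xi_k$ is $x_k$. Its chords are the {\em old} chords, which are the
chords of $\zeta$ disjoint from the tripod, and one {\em new} chord
joining the other two feet. An old chord has the whole tripod on one
side. So the old chords contribute the same amount $n_0$ to each
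$n(\xi_k)$. Set $u_k=f(\xi_k)-n_0$.

The $u_k$ are equal if the three feet lie on the same arc, since the
new chords are then not long. They are also equal if an old chord cuts
off the tripod at $a$ or at $c$, since all three types are then $a$, or
all are $c$, and no new chord joins $J$ to $K$.

Up to cyclic relabelling, the remaining cases are listed below. In the
upper part of the table, no old chord cuts off the tripod. In the lower
part, an old chord cuts it off at $d$. The third column is the
contribution of the new chord to $n(\xi_k)$. The fourth is obtained by
adding $g(\xi_k)$ to it.
$$\begin{array}{c|c|c|c|c}
\text{arcs of }x_1,x_2,x_3&\text{types}&\text{new chord}&u_1,\ u_2,\ u_3&u_2-u_1\\ \hline
KKI\text{ or }KII&0,a,0&0,\ 0,\ 0&0,\ \ 0,\ \ 0&0\\
IIJ\text{ or }IJJ&0,c,0&0,\ 0,\ 0&0,\ \ 1,\ \ \omega&1\\
JJK&0,d,0&1,\,-1,\ 0&1+\omega,\ \ i\sqrt3,\ \ 0&\omega-2\\
JKK&0,d,0&0,\,-1,\ 1&\omega,\ \ 0,\ \ 1&-\omega\\
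IJK&0,0,0&1,\ 0,\ 0&1,\ \ \omega,\ \ 0&\omega-1\\ \hline
JJK&d,d,d&1,\,-1,\ 0&2+i\sqrt3,\ \ i\sqrt3,\ \ 1&-2\\
JKK&d,d,d&0,\,-1,\ 1&1+i\sqrt3,\ \ 0,\ \ 2&-2\omega
\end{array}$$
In each row, $\omega$ times the last entry equals $u_3-u_1$. This is
(\ref{tri}).
\end{proof}

\section{Continuity of the observable}

Moving the disorder a short way changes $f$ only if a long chord passes
nearby. This gives the one estimate we need.

\begin{Lem}\label{cont}
Let $\delta\le r<R$ be such that $\theta=A(r/R)^\alpha\le1/2$. Suppose
that the disc $B(w,R)$ meets at most one of the closed arcs $I,J,K$. If
two mid-edges $z,z'$ are joined by a simple lattice path
$\eta\subset\Omega\cap B(w,r)$, then
$$|F(z)-F(z')|\le36\,\theta.$$
\end{Lem}
\begin{proof}
Let $\xi$ be uniform on $\W_z$, so that $\xi'=\xi\oplus\eta$ is uniform
on $\W_{z'}$. Let $k$ and $k'$ be the numbers of long chords of $\xi$
and of $\xi'$ that meet $\eta$. We first show that
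\begin{equation}\label{lip}
|f(\xi)-f(\xi')|\le3(k+k').
\end{equation}
The long chords that avoid $\eta$ are the same in $\xi$ and $\xi'$.
Such a chord also avoids both rays, so it has both feet on the same
side. Hence $|n(\xi)-n(\xi')|\le k+k'$. Two values of $g$ differ by at
most $2$, so (\ref{lip}) holds if $k+k'\ge1$.

If $k=k'=0$, then $\xi$ and $\xi'$ have the same long chords and the
same type. It remains to see that their feet are on the same arc. Let
$S$ be an arc that does not meet $B(w,R)$. The two configurations
occupy the same ports of $S$. Modulo $2$, the number of these ports is
the number of long chords with an end on $S$, plus $1$ if the foot is
on $S$. So $x(\xi)\in S$ if and only if $x(\xi')\in S$. This applies to
at least two of the three arcs, which proves (\ref{lip}).

We now bound $\E(k)$. If $z$ is inner, condition on the ray, and extend
its first half-edge to a full edge. The rest of $\xi$ is then uniform
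among the elements of $\W$ that use no edge of this extended ray. (By
parity, such an element also avoids the vertices of the ray.) These
elements come from the colourings in which all hexagons bordering the
extended ray have the same colour, which we may take to be blue. So the
chords of $\xi$ are distributed as those of a percolation in which some
given hexagons are forced to be blue. If $z$ is on the boundary, the
same is true with no hexagon forced.

A long chord that meets $\eta$ has an end outside $B(w,R)$. So the
hexagons along its yellow side contain a yellow crossing from $B(w,r)$
to the complement of $B(w,R)$. Let $M$ be the maximal number of
disjoint yellow crossings. By Menger's theorem, some set of $M$
hexagons meets every yellow crossing. A hexagon borders at most three
chords, so $k\le3M$. Forcing hexagons to be blue can only decrease $M$,
and (\ref{rsw}) gives
$$\E(k)\le3\sum_{j\ge1}\theta^j\le6\theta.$$
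The same bound holds for $\E(k')$. Take expectations in (\ref{lip}).
\end{proof}

Now let $(\Omega_\delta,a_\delta,b_\delta,c_\delta,d_\delta)$
approximate $(D,a,b,c,d)$, and let $F_\delta$ be the observable of
$\Omega_\delta$ with corners $a_\delta,c_\delta,d_\delta$. Set
$D'=\overline D\setminus\{a,c,d\}$.

\begin{Cor}\label{limit}
Every sequence $\delta\to0$ has a subsequence along which the following
holds. There is a continuous function $F_0$ on $D'$, holomorphic in
$D$, such that $F_\delta(z_\delta)\to F_0(w)$ whenever mid-edges
$z_\delta$ of $\Omega_\delta$ converge to a point $w\in D'$.
\end{Cor}
\begin{proof}
Fix $w\in D'$. There is an $R>0$ such that, for small $\delta$, the
disc $B(w,R)$ meets at most one of the three arcs of $\Omega_\delta$.
Let $r>0$. For small $\delta$, any two mid-edges of $\Omega_\delta$ in
a small enough neighbourhood of $w$ are joined by a lattice path in
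$\Omega_\delta\cap B(w,r)$. Indeed, follow the segment between them
along the lattice; if this path meets $\partial\Omega_\delta$, replace
the part between its first and last boundary points by a boundary arc
of small diameter.

By Lemma \ref{cont}, the $F_\delta$ are therefore asymptotically
equicontinuous at every point of $D'$. They take values in $[0,1]$ on
the arc $I$, and $D'$ is connected, so they are locally bounded. The
Arzel\`a--Ascoli argument gives the subsequence and a continuous limit
$F_0$.

Consider the triangle formed by the centres of the three hexagons
around an inner vertex $v$. Its sides have midpoints $z_1,z_2,z_3$ and,
as counterclockwise vectors, are proportional to $1,\omega^2,\omega^4$.
Proposition \ref{holo} is equivalent to
$$F_\delta(z_1)+\omega^2F_\delta(z_2)+\omega^4F_\delta(z_3)=0.$$
So the midpoint Riemann sum of $F_\delta(z)\,dz$ around this triangle
vanishes. By additivity, it vanishes along every circuit of hexagon
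centres in $\Omega_\delta$. Approximating the boundary of a closed
rectangle in $D$ by such circuits, of bounded length, we get
$\oint F_0(z)\,dz=0$. By Morera's theorem, $F_0$ is holomorphic.
\end{proof}

\section{Proof of Watts' formula}

For $w\in\H\cup\R$, define
$$G(w)=\frac2{B_1B_2}\int_0^w\frac1{(s(1-s))^{2/3}}
\left(\int_0^s\frac{dr}{(r(1-r))^{1/3}}\right)ds,$$
using the branches on $\H$ that are positive on $(0,1)$. This function
is continuous on $\H\cup\R$, holomorphic in $\H$, and $G(0)=0$.

\begin{Lem}\label{G}
The function $\im G$ is bounded. It vanishes on $(-\infty,1]$, and
$\im G(t)=\sqrt3\,\Pi(1-1/t)$ for $t>1$.
\end{Lem}
\begin{proof}
On $(0,1)$ the two integrands are real. On $(-\infty,0)$ their phases
are $e^{-2i\pi/3}$ and $e^{-i\pi/3}$, whose product is real. So $G$ is
real on $(-\infty,1]$. For $t>1$,
$$G'(t)=\frac2{B_1B_2}\,\frac{e^{2i\pi/3}}{(t(t-1))^{2/3}}
\left(B_2+e^{i\pi/3}\int_1^t\frac{dr}{(r(r-1))^{1/3}}\right).$$
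Hence
$$\im G'(t)=\frac{\sqrt3}{B_1}(t(t-1))^{-2/3}=\sqrt3\,\frac d{dt}\Pi(1-1/t).$$
Finally, as $w\to\infty$, the inner integral is
$3e^{i\pi/3}w^{1/3}+O(1)$, so that
$G'(w)=-6/(B_1B_2w)+O(|w|^{-4/3})$. Thus $G$ is a real multiple of
$\log w$ plus a function that is bounded near infinity, and $\im G$ is
bounded.
\end{proof}

\begin{Prop}[Watts' formula]\label{watts}
Let $(D,a,b,c,d)$ be a Jordan domain with four marked boundary points
and cross-ratio $\lambda$. Along any approximation of it, the
probability that a blue cluster touches all four boundary arcs
converges to
$$\Pi(\lambda)-G(\lambda)=\frac1{B_1}\int_0^\lambda\frac1{(s(1-s))^{2/3}}
\left(1-\frac2{B_2}\int_0^s\frac{dr}{(r(1-r))^{1/3}}\right)ds.$$
\end{Prop}
\begin{proof}
Let $F_0$ be a subsequential limit as in Corollary \ref{limit}, and set
$\Phi=F_0\circ\varphi^{-1}$. This function is holomorphic in $\H$ and
continuous up to $\R\setminus\{0,1\}$, and $0\le\im\Phi\le\sqrt3$.

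The arcs $K,I,J$ correspond to $(-\infty,0)$, $(0,1)$, $(1,\infty)$.
For $t>1$, the quadrilateral $(\H,1,t,\infty,0)$ has cross-ratio
$1-1/t$. So Proposition \ref{bv} and Cardy's formula (\ref{cardy}) give
\begin{align*}
&\Phi(t)\in\R&&\text{for }t<0,\\
&\Phi(t)\in[0,\Pi(t)]&&\text{for }0<t<1,\\
&\im\Phi(t)=\sqrt3\,\Pi(1-1/t)&&\text{for }t>1.
\end{align*}
By Lemma \ref{G}, $\im(\Phi-G)$ is a bounded harmonic function whose
boundary values vanish outside $\{0,1,\infty\}$. It is therefore zero,
and $\Phi-G$ is constant. Both $\Phi(t)$ and $G(t)$ tend to $0$ as
$t\searrow0$, so $\Phi=G$.

Thus all subsequential limits equal $G\circ\varphi$, and
$F_\delta(b_\delta)\to G(\lambda)$. By Proposition \ref{bv} (i) and
(\ref{cardy}),
$$\P(C_h\cap C_v)=\P(C_h)-F_\delta(b_\delta)\longrightarrow\Pi(\lambda)-G(\lambda).\qedhere$$
\end{proof}

The hypergeometric form of the formula can be read off in the same way.
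Let $U$ have the $\Beta(1/3,1/3)$ law, whose distribution function is
$\Pi$. Then
\begin{equation}\label{log}
G(w)=-\frac{\sqrt3}\pi\,\E\log(1-wU),
\end{equation}
because both sides vanish at $0$ and have bounded imaginary parts with
the same boundary values. Expanding the logarithm and using
$\E(U^j)=(1/3)_j/(2/3)_j$, we find
$$G(\lambda)=\frac{\sqrt3}{2\pi}\,\lambda\;{}_3F_2\left(1,1,\tfrac43;2,\tfrac53;\lambda\right),$$
which is the correction term as written in \cite{SW}.

The real part of the observable on the arc $K$ has not been used. It
gives a version of the logarithmic formula of \cite{HS}.

\begin{Cor}
The expected number of chords from $(ab)$ to $(cd)$ converges to
$\frac{\sqrt3}{2\pi}\log\frac1{1-\lambda}$.
\end{Cor}
\begin{proof}
Let $m$ be this number of chords. Take the observable with corners
$b,c,d$ in place of $a,c,d$, and evaluate it at $a$, which now lies on
$K$. Its value is $\P(L_h)-2\E(m)$, and its limit is
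$G(\lambda/(\lambda-1))$. By (\ref{log}) and the symmetry
$U\leftrightarrow1-U$, this limit equals
$G(\lambda)+\frac{\sqrt3}\pi\log(1-\lambda)$. Since
$\P(L_h)\to G(\lambda)$, the claim follows.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BR}
B.~Bollob\'as and O.~Riordan.
\newblock {\em Percolation}.
\newblock Cambridge University Press, 2006.

\bibitem{CN}
F.~Camia and C.~M. Newman.
\newblock Critical percolation exploration path and $\SLE_6$: a proof of convergence.
\newblock {\em Probab. Theory Related Fields}, 139:473--519, 2007.

\bibitem{Ca}
J.~L. Cardy.
\newblock Critical percolation in finite geometries.
\newblock {\em J. Phys. A}, 25(4):L201--L206, 1992.

\bibitem{Du}
J.~Dub\'edat.
\newblock Excursion decompositions for $\SLE$ and Watts' crossing formula.
\newblock {\em Probab. Theory Related Fields}, 134:453--488, 2006.

\bibitem{HS}
C.~Hongler and S.~Smirnov.
\newblock Critical percolation: the expected number of clusters in a rectangle.
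\newblock {\em Probab. Theory Related Fields}, 151:735--756, 2011.

\bibitem{KSS}
M.~Khristoforov, M.~Skopenkov, and S.~Smirnov.
\newblock A generalization of Cardy's and Schramm's formulae.
\newblock arXiv:2305.12368, 2023.

\bibitem{KS}
M.~Khristoforov and S.~Smirnov.
\newblock Percolation and $O(1)$ loop model.
\newblock arXiv:2111.15612, 2021.

\bibitem{Ma}
R.~S. Maier.
\newblock On crossing event formulas in critical two-dimensional percolation.
\newblock {\em J. Statist. Phys.}, 111(5-6):1027--1048, 2003.

\bibitem{SW}
S.~Sheffield and D.~B. Wilson.
\newblock Schramm's proof of Watts' formula.
\newblock {\em Ann. Probab.}, 39(5):1844--1863, 2011.

\bibitem{Sm}
S.~Smirnov.
\newblock Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 333(3):239--244, 2001.

\bibitem{Wa}
G.~M.~T. Watts.
\newblock A crossing probability for critical percolation in two dimensions.
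\newblock {\em J. Phys. A}, 29(14):L363--L368, 1996.

\end{thebibliography}

\end{document}
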